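\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[sort]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator*{\bE}{\mathbb{E}}
\newcommand{\poa}{\mathsf{PoA}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Efficiency of Simultaneous First-Price Auctions with Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    How much welfare is lost when complementary items are sold in separate first-price auctions?
    For MPH-$k$ valuations, which allow complementarities among up to $k$ items, \citet{FFIILS15} placed the price of anarchy between roughly $k$ and $2k$.
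    We close this gap up to a vanishing additive term: for mixed Nash and Bayes--Nash equilibria, the price of anarchy is $2k - 2/3 - O(1/k)$.
    The lower bound needs only two bidders and holds under every tie-breaking rule.
    For correlated and coarse correlated equilibria we obtain the exact value for every $k \ge 2$, namely $\Lambda_k = 1/\big(1 - (k-1)\ln\frac{k}{k-1}\big)$.
    Our constructions share a bid distribution with the local analysis that \citet{DMMZZ22} developed for autobidding.
    When autobidders are present, the price of anarchy is exactly $\Lambda_k + 1$.
\end{abstract}

\section{Introduction}

A simple way to sell many items is to hold one sealed-bid first-price auction per item, all at the same time.
The efficiency of this format is measured by its price of anarchy (PoA), the largest possible ratio of the optimal welfare to the welfare in equilibrium.
Without complementarities the PoA is known exactly.
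It is $e/(e-1)$ for fractionally subadditive valuations and $2$ for subadditive valuations \citep{ST13,FFGL13,CKST16}.

Complementarities make bidding risky, because a bidder may pay for part of a bundle and fail to obtain the rest.
\citet{FFIILS15} introduced the \emph{maximum over positive hypergraphs} (MPH) hierarchy to measure how strong they are.
Level $k$ of the hierarchy allows complementarities among up to $k$ items.
Level $1$ consists of the fractionally subadditive valuations, and the top level contains all monotone valuations.
They proved that the PoA at level $k$ is at most $2k$, and they used projective planes to construct mixed Nash equilibria with ratio $k - 1 + 1/k$.
To our knowledge, this gap of a factor of two has remained open since.

There are reasons to expect the answer to be near $k$.
The optimal welfare can be approximated within $k + 1$ using polynomially many demand queries \citep{FFIILS15}, so lower bounds derived from communication complexity \citep{Rou14} cannot reach $2k$.
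Moreover, the upper bound is tight only when the prices within a bundle are almost perfectly negatively correlated, whereas competing bidders in a Nash equilibrium randomize independently.
This leaves the question: \emph{what is the PoA of simultaneous first-price auctions with MPH-$k$ valuations?}

\subsection{Our Results}

The answer is governed by the constant
\[
    \Lambda_k = \frac{1}{1 - (k-1)\ln\frac{k}{k-1}} = 2k - \frac23 - O(1/k), \qquad k \ge 2.
\]
Our main result (Theorem~\ref{thm:main}) is that for $k \ge 4$, the PoA of mixed Nash equilibria is at least $\Lambda_k - 5/(k-2)$.
For correlated equilibria, we prove a lower bound of $\Lambda_k$ for every $k \ge 2$ (Theorem~\ref{thm:ce}).
Both bounds hold however ties are broken.
Table~\ref{tab:results} lists the resulting values.

\begin{table}[h]
    \centering
    \renewcommand{\arraystretch}{1.25}
    \begin{tabular}{|c||c|c|}
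       \hline
       Setting & Previous lower bound & PoA \\
       \hline\hline
       Mixed Nash and Bayes--Nash & $k - 1 + 1/k$ & in $\big[\Lambda_k - \frac{5}{k-2},\ \Lambda_k\big]$ \\
       \hline
       Correlated and coarse correlated & $k - 1 + 1/k$ & $\Lambda_k$ \\
       \hline
       Mixed Nash with autobidders & --- & $\Lambda_k + 1$ \\
       \hline
    \end{tabular}
    \caption{The PoA with MPH-$k$ valuations, for $k \ge 4$ in the first row and $k \ge 2$ in the others. The previous lower bound is from \citet{FFIILS15} and applies when $k - 1$ is a prime power.}
    \label{tab:results}
\end{table}

The upper bound $\Lambda_k$ is not new: it is what the smoothness argument of \citet{FFIILS15} gives with optimized parameters.
We include a short proof for completeness.
Our contribution in the first two rows is the lower bounds.
For a fixed $k$, we locate the Nash PoA in an interval and do not determine its exact value.
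For $k = 10$, for instance, the interval is $[18.85, 19.33]$, where the previous lower bound was $9.1$.
For $k \in \{2, 3\}$, our Nash lower bound is only $k$.

Our bid distribution also appears in \citet{DMMZZ22}, who studied additive valuations and autobidders.
They observe that the \emph{value-payment frontier} of a best-responding bidder has slope at most $1$ beyond the point that the bidder chooses, and that this forces competing bids to be high.
In their worst case the slope is exactly $1$: the competing bid has CDF $t/(1-b)$ and mean $1 - t + t \ln t$.
That bid is placed by an autobidder, who does not mind paying for a worthless item.
We have no autobidder available in the main theorem.
Instead we use this distribution \emph{twice on every item}, once against each of two bidders, with very different values of $t$.
We then design MPH-$k$ valuations under which these single-item constructions combine into an equilibrium.

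Finally, we carry the analysis over to autobidding (Theorem~\ref{thm:auto}).
With additive valuations, a mix of autobidders and traditional bidders is strictly worse than autobidders alone \citep{DMMZZ22}.
For every $k \ge 2$ this difference disappears.

\subsection{Related Works}

\citet{HKMN11} studied mixed equilibria of simultaneous first-price auctions with complements.
In their AND--OR game, the OR bidder bids on one random item and keeps the AND bidder at zero utility.
We use the same price distribution on each bundle.
In their equilibrium, however, the OR bidder's utility and the AND bidder's competing bids add substantially to the welfare.
Removing both is the main difficulty in our proof.
The example of \citet{FFIILS15} has bidders who compete away their own utility while keeping the efficient bidders out.
Equilibria in which a bidder is indifferent over a whole region of bid vectors appear already in \citet{SR03}.

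Upper bounds in this area mostly use smoothness \citep{ST13,Rou12}; see \citet{RST17} for a survey.
\citet{CKST16} proved the matching lower bounds for complement-free valuations.
Smoothness is not always tight under independence.
For a single item it is tight with correlated values \citep{Syr14}, but \citet{JL22} showed that independent values give the smaller ratio $e^2/(e^2-1)$.
Our main result shows that for MPH-$k$ valuations, independence improves the ratio by at most $O(1/k)$.
For autobidders, \citet{CKKLST25} extended the bounds of \citet{DMMZZ22} to fractionally subadditive valuations and budgets.

\section{Preliminaries}

\paragraph{Simultaneous first-price auctions.}
There are finitely many bidders, indexed by $i$, and finitely many items, indexed by $j$.
Each bidder submits a bid $b_{i,j} \ge 0$ on each item.
Each item goes to a highest bidder, who pays that bid.
Ties are resolved by an arbitrary fixed rule, which may be randomized and may depend on all bids.
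All our results hold for every such rule.
A bidder who wins the set $S$ has utility $v_i(S) - \sum_{j \in S} b_{i,j}$.
Until Section~\ref{sec:auto}, all bidders maximize expected utility.

\paragraph{MPH-$k$ valuations.}
A set function is \emph{PH-$k$} if it has the form $f(S) = \sum_{e \subseteq S} x_e$, where $e$ ranges over nonempty sets of at most $k$ items and $x_e \ge 0$.
A valuation is \emph{MPH-$k$} if it is the pointwise maximum of finitely many PH-$k$ functions.
For example, a \emph{single-minded} bidder has a fixed value for the sets that contain one desired bundle, and value $0$ otherwise.
This valuation is PH-$k$ if the bundle has at most $k$ items.
We assume $k \ge 2$ throughout.

\paragraph{Equilibria and the price of anarchy.}
A distribution over bid profiles is a \emph{coarse correlated equilibrium} (CCE) if no bidder gains by switching to a fixed bid vector.
It is a \emph{correlated equilibrium} (CE) if this remains true conditioned on the bidder's own bid vector.
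It is a \emph{mixed Nash equilibrium} (NE) if in addition the bidders' bid vectors are independent.
In a \emph{Bayes--Nash equilibrium} (BNE), valuations are private and independently drawn, and each bidder best responds given their valuation.

Let $W$ be the expected total value in equilibrium, and let $\opt$ be the (expected) maximum total value of an allocation, which we assume is positive and finite.
We write $\poa^{\mathrm{NE}}_k$ for the supremum of $\opt/W$ over all MPH-$k$ instances and their mixed Nash equilibria, and likewise for the other notions.\footnote{This is the convention of \citet{FFIILS15}. \citet{DMMZZ22} use the reciprocal.}
Let $\pi_j = \bE[\max_i b_{i,j}]$ be the expected price of item $j$, and $U_i$ the expected utility of bidder $i$.
Then $W = \sum_i U_i + \sum_j \pi_j$.

\paragraph{The extremal bid distribution.}
For $w > 0$ and $q \in (0,1)$, let $\cD(w,q)$ be the atomless distribution on $(0, qw]$ with CDF
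\[
    \Phi_{w,q}(b) = \frac{(1-q)\,b}{q\,(w-b)}, \qquad 0 \le b \le qw.
\]
Suppose $Y$ is drawn from $\cD(w,q)$ with probability $q$, and is $0$ otherwise.
Then
\begin{equation}\label{eq:cdf}
    \Pr[Y \le b] = \frac{(1-q)\,w}{w-b} \quad (0 \le b \le qw), \qquad \bE[Y] = w \cdot g(q),
\end{equation}
where
\[
    g(q) = \int_0^q \frac{q-b}{1-b} \dd b = q + (1-q)\ln(1-q).
\]
This is the distribution from the tight instance of \citet{DMMZZ22}, with $t = 1-q$ and scaled by $w$.
We define
\begin{equation}\label{eq:lambda}
    \lambda_k = \frac{1}{\Lambda_k} = k \cdot g(1/k) = \int_0^{1/k} \frac{1-k\beta}{1-\beta} \dd\beta.
\end{equation}
In particular, $\lambda_k$ is the mean of $\cD(1,1/k)$, so $\lambda_k \le 1/k$.

\section{PoA under Correlated Equilibria}

We begin with correlated equilibria, where a mediator can arrange the worst prices directly.

\begin{theorem}
\label{thm:ce}
    For every $k \ge 2$,
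    \[
        \poa^{\mathrm{CE}}_k = \poa^{\mathrm{CCE}}_k = \Lambda_k.
    \]
    The lower bound holds with $k$ items and single-minded bidders.
\end{theorem}
\begin{proof}
    We start with the hard instance.
    As in the single-item example of \citet{Syr14}, the price is set by two low-value bidders.
    Fix an integer $N \ge 6$, and let $\delta = 1/N$ and $\Phi = \Phi_{1,1/k}$.
    For $r \in [N]$ let $t_r = \Phi^{-1}(r/N)$.
    Choose $0 < \eta < \min\{t_1, \delta/k\}$ and put $P_r = t_r + (k-1)\eta$.

    There are $k$ items, and every bidder wants all of them.
    Bidder $0$ has value $1$.
    For each $r \in [N]$ there is a \emph{leader} with value $(1+\delta)P_r$ and a \emph{follower} with value $P_r$.
    These values are at most $(1+\delta)(1/2+\delta) \le 1-\delta$, so $\opt = 1$.
    The mediator draws $r \in [N]$, $J \in [k]$ and $z \in [1-\delta, 1)$ uniformly and independently.
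    Let $p$ be the vector with $p_J = t_r$ and $p_j = \eta$ for $j \ne J$.
    Leader $r$ is told to bid $p$, follower $r$ is told to bid $zp$, and everyone else is told to bid $0$.

    Leader $r$ wins everything and has utility $\delta P_r$.
    Suppose the leader bids $b$ instead, and let $\mu = \min_j b_j/p_j$.
    Winning everything requires $z \le \mu$ and costs at least $\mu P_r$.
    The leader's utility is therefore at most $\Pr[z \le \mu] \cdot (1+\delta-\mu)^+ P_r$.
    For $\mu \in [1-\delta,1]$ this equals $(\delta^2 - (1-\mu)^2) P_r/\delta \le \delta P_r$, and for other $\mu$ it is also at most $\delta P_r$.
    Follower $r$ would have to pay at least $P_r$ to win everything, and so cannot gain either.

    Next consider a bidder of value $\nu$ who is told to bid $0$, which yields utility $0$.
    Given this recommendation, $J$ is uniform and independent of $r$, and $\Pr[t_r \le y] \le \kappa\,\Phi(y)$ for all $y \ge 0$.
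    Here $\kappa = 1$ for bidder $0$ and $\kappa = 1/(1-\delta)$ for the others, so $\kappa\nu \le 1$ in both cases.
    Let $I_j$ indicate that a deviation $b$ wins item $j$.
    The bundle requires item $J$, so the utility of $b$ is at most
    \[
        \sum_j \bE\big[(\nu \cdot \one[J = j] - b_j)\, I_j\big].
    \]
    If $b_j < t_1$, then $I_j = 0$ whenever $J = j$, and the $j$-th term is at most $0$.
    Otherwise $I_j = 1$ whenever $J \ne j$, and the $j$-th term is at most
    \[
        \frac{(\nu - b_j)^+ \kappa\,\Phi(b_j)}{k} - \frac{k-1}{k}\, b_j \le \frac{(1-b_j)^+ \Phi(b_j) - (k-1)\, b_j}{k} \le 0.
    \]
    Hence the recommendations form a CE.
    Its welfare is $(1+\delta) \frac1N \sum_r P_r$.
    As $N \to \infty$, this tends to the mean $\lambda_k$ of $\cD(1,1/k)$, so $\poa^{\mathrm{CE}}_k \ge \Lambda_k$.
    \medskip

    We turn to the upper bound.
    Fix a CCE, a bidder $i$ and a set of items $T$, and now let $p_j$ denote the highest competing bid on $j$.
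    Take a PH-$k$ function below $v_i$ that agrees with $v_i$ at $T$, and keep only its weights $x_e$ with $e \subseteq T$.
    Let $d_j = \sum_{e \ni j} x_e$, so that $\sum_j d_j \le k\, v_i(T)$.
    For $\beta \in [0,1/k]$ define $Q(\beta) = \sum_j d_j \Pr[p_j \ge \beta d_j]$.
    Then
    \begin{equation}\label{eq:Q}
        \int_0^{1/k} Q(\beta) \dd\beta \le \sum_{j \in T} \bE[p_j].
    \end{equation}
    Suppose $i$ bids $\beta d_j$ on each item $j$.
    For all but countably many $\beta$, ties on items with $d_j > 0$ have probability $0$.
    The expected payment is then $\beta \sum_j d_j - \beta Q(\beta)$, and a union bound within each set $e$ gives
    \begin{equation}\label{eq:dev}
        \bE[\text{value}] \ge v_i(T) - Q(\beta), \qquad \bE[\text{utility}] \ge (1-k\beta)\, v_i(T) - (1-\beta)\, Q(\beta).
    \end{equation}
    No deviation has utility above $U_i$, and $U_i \ge 0$.
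    Divide the second inequality by $1-\beta$ and integrate over $[0,1/k]$.
    Since $\int_0^{1/k} \frac{\mathrm{d}\beta}{1-\beta} = \ln\frac{k}{k-1} \le 1$, we obtain from \eqref{eq:lambda} and \eqref{eq:Q} that
    \begin{equation}\label{eq:cover}
        U_i + \sum_{j \in T} \bE[p_j] \ge \lambda_k\, v_i(T).
    \end{equation}
    Let $T$ be the bundle of $i$ in an optimal allocation, use $\bE[p_j] \le \pi_j$, and sum over $i$.
    This gives $W \ge \lambda_k \opt$.
\end{proof}

The second half of the proof made no assumption on the distribution of the competing bids.
We record it for later use.

\begin{lemma}
\label{lem:deviation}
    Fix an MPH-$k$ valuation $v_i$, a set $T$, and any distribution of the competing bids, with $p_j$ the highest competing bid on $j$.
    There is a function $Q \ge 0$ satisfying \eqref{eq:Q} such that, for almost every $\beta \in [0,1/k]$, some bid vector satisfies \eqref{eq:dev}.
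    If no bid vector has expected utility above $U_i$, then \eqref{eq:cover} holds.
\end{lemma}

The standard resampling argument \citep{Rou12,ST13} extends the bound to independent private valuations.

\begin{corollary}
\label{cor:bne}
    $\poa^{\mathrm{BNE}}_k \le \Lambda_k$.
\end{corollary}
\begin{proof}
    Let $O(v) = (O_i(v))_i$ be an optimal allocation for the profile $v$, and let $v'$ be an independent copy of $v$.
    The bids competing with $i$ are independent of $(v_i, v'_{-i})$.
    Condition on this profile and apply \eqref{eq:cover} with $T = O_i(v_i, v'_{-i})$.
    Since $(v_i, v'_{-i})$ is distributed as $v$, averaging gives
    $U_i + \bE\big[\sum_{j \in O_i(v)} \pi_j\big] \ge \lambda_k \bE[v_i(O_i(v))]$.
    Now sum over $i$.
\end{proof}

\section{PoA under Nash and Bayes--Nash Equilibria}

We now show that almost the same loss occurs without a mediator.

\begin{theorem}
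\label{thm:main}
    For every $k \ge 4$,
    \[
        \Lambda_k - \frac{5}{k-2} \le \poa^{\mathrm{NE}}_k \le \poa^{\mathrm{BNE}}_k \le \Lambda_k.
    \]
    In particular, both ratios equal $2k - 2/3 - O(1/k)$.
    Moreover, $\poa^{\mathrm{NE}}_k \ge k$ for every $k \ge 2$.
    Both lower bounds hold with two bidders.
\end{theorem}

\paragraph{Roadmap.}
Theorem~\ref{thm:ce} shows which prices we want: in each valuable bundle, exactly one random item should have a significant price.
A single bidder can produce this pattern.
That bidder will pay only under competition, however, and an independent competitor does not know which item was chosen.
If the competitor is equally active, two items per bundle are priced, and the ratio drops to about $k$.

We therefore let the competitor make a significant bid on each item only with a tiny probability $1/M$.
To compensate, we multiply the price setter's stake in that item by a factor of order $M$.
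This large stake must be collected only when the competitor shows up, since otherwise the welfare would be large.

The proof has three steps.
Lemma~\ref{lem:local} treats one item, under the fiction that winning it is valuable only when it is contested.
Lemma~\ref{lem:packing} gives MPH-$k$ valuations for which this fiction is always an upper bound.
Lemma~\ref{lem:equilibrium} provides an instance in which the upper bound is attained in equilibrium.
For this we add items that are priced with probability about $1/(k-1)$ instead of $1/k$.
They account for an $O(1/k)$ fraction of the welfare, and their own ratio is within $O(1)$ of $\Lambda_k$, which explains the $O(1/k)$ error (Lemma~\ref{lem:ratio}).

\subsection{A Local Analysis}

Consider one item, one bidder and one rival.
Let $E$ be an event of probability $q \in (0,1)$, and let $c > 0$.
We say that the rival \emph{contests the item on $E$ at level $c$} if the rival's bid is $\max\{Y, \tau\}$, where
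\begin{itemize}
    \item $Y = 0$ outside $E$, and $Y$ has distribution $\cD(c,q)$ conditioned on $E$;
    \item $\tau$ is either identically $0$, or positive, atomless and independent of $(\one_E, Y)$.
\end{itemize}
The variable $\tau$ will serve to avoid ties.
Suppose the bidder receives $c$ for winning when $E$ occurs, and nothing for winning otherwise.
The next lemma says that the resulting value-payment frontier is a segment of slope $1$ through the origin.

\begin{lemma}
\label{lem:local}
    Suppose the rival contests the item on $E$ at level $c$.
    Let $I$ indicate that a fixed bid $b \ge 0$ wins.
    Then $\bE[(c \cdot \one_E - b)\, I] \le 0$, with equality if $b \le qc$.
\end{lemma}
\begin{proof}
    If $b = 0$, the bidder pays nothing and loses on $E$, so the expectation is $0$.
    If $b > 0$, a tie has probability $0$, and the expectation is
    \[
        \Pr[\tau < b] \cdot \big( c \Pr[E,\ Y < b] - b \Pr[Y < b] \big).
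    \]
    For $b \le qc$, both terms in the parentheses equal $(1-q)\,bc/(c-b)$, by the definition of $\cD(c,q)$ and \eqref{eq:cdf}.
    For $b > qc$, their difference is $qc - b < 0$.
\end{proof}

\subsection{From Single Items to Valuations}

Let $[M]$ be a set of \emph{labels}.
Give each item $j$ a nonempty label set $N_j \subsetneq [M]$ and a \emph{capacity} $c_j > 0$.
A \emph{cover} is a set $e$ of at most $k$ items with $\bigcup_{j \in e} N_j = [M]$.
A \emph{packing} assigns weights $x_e \ge 0$ to the covers so that the \emph{load} $\sum_{e \ni j} x_e$ of each item $j$ is at most $c_j$.
The associated \emph{packing valuation} is
\[
    v(S) = \max_{\text{packings } x} \ \sum_{e \subseteq S} x_e.
\]
The packings form a polytope that does not depend on $S$, and the maximum is attained at one of its finitely many vertices.
Hence $v$ is MPH-$k$.
For a label $\ell$, write
\[
    L_\ell(S) = \sum_{j \in S:\ \ell \in N_j} c_j.
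\]

\begin{lemma}
\label{lem:packing}
    Let a bidder with a packing valuation face a single rival.
    Suppose the rival draws a uniform label $\ell \in [M]$ and contests each item $j$ on the event $\{\ell \in N_j\}$ at level $c_j$.
    Consider a mixed strategy of the bidder under which, almost surely,
    \begin{enumerate}
        \item[(a)] $b_j \le c_j |N_j|/M$ for every item $j$, and
        \item[(b)] the set $S$ that the bidder wins satisfies $v(S) \ge L_\ell(S)$.
    \end{enumerate}
    Then this strategy is a best response, and its expected utility is $0$.
\end{lemma}
\begin{proof}
    Every cover contains an item $j$ with $\ell \in N_j$.
    So for every set $S$ and every packing $x$,
    \[
        \sum_{e \subseteq S} x_e \le \sum_{j \in S:\ \ell \in N_j} \ \sum_{e \ni j} x_e \le L_\ell(S).
    \]
    Thus $v(S) \le L_\ell(S)$ for all $S$ and $\ell$.
    Fix any bid vector $b$, and let $I_j$ indicate that it wins $j$.
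    Its expected utility is at most
    \[
        \sum_j \bE\big[(c_j \cdot \one[\ell \in N_j] - b_j)\, I_j\big],
    \]
    and this sum is at most $0$ by Lemma~\ref{lem:local}.
    For the given strategy, condition on the bidder's own bids, which are independent of the rival's randomness.
    The first bound is then tight by (b), and the second is tight by (a).
\end{proof}

We remark that Lemma~\ref{lem:packing} already gives a lower bound of $k$.

\begin{lemma}
\label{lem:grid}
    For every $k \ge 2$, there is a two-bidder instance with an NE in which $\opt/W \ge k$.
\end{lemma}
\begin{proof}
    Let $M = k$, and let the items form a $k \times k$ grid.
    Both bidders have packing valuations with all capacities equal to $1$.
    For bidder $1$, the only label of an item is its column index; for bidder $2$, it is its row index.
    Bidder $1$ picks a uniform row, and bidder $2$ picks a uniform column.
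    Each draws one number from $\cD(1,1/k)$, bids it on the chosen line, and bids $0$ elsewhere.

    Condition (a) of Lemma~\ref{lem:packing} is immediate.
    For either bidder, $L_\ell(S)$ is $1$ if the bidder wins the item where the two lines cross, and $0$ otherwise.
    In the former case the bidder holds a whole line, which is a cover, so (b) holds.
    The strategies therefore form an NE, and $W = 1$.
    Giving all $k$ rows to bidder $1$ yields value $k$.
\end{proof}

\subsection{The Hard Instance}

Let $k \ge 4$, and fix a real number
\[
    s > s_k := \frac{(k-1)^2}{k\,(k-3)}.
\]
Let $M$ be a large power of $k$, so that $M/k$ and $d = (M-1)/(k-1)$ are both integers.
Put $q = d/M$, which tends to $1/(k-1)$ as $M$ grows.
We take $M$ large enough that
\begin{equation}\label{eq:supply}
    M\Big(\frac1k + q^2 s\Big) + 2\,(1 + qs) \le \frac{M\,(1-q)\,s}{k-1}.
\end{equation}
This is possible.
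After division by $M$, the two sides tend to $\frac1k + \frac{s}{(k-1)^2}$ and $\frac{(k-2)s}{(k-1)^2}$, and the first limit is smaller exactly when $s > s_k$.

\paragraph{Items.}
A \emph{block} consists of the following items, each with a set $Z_j \subseteq [M]$ and a weight $w_j$.
\begin{itemize}
    \item There are $k$ \emph{main} items of weight $1$, whose sets $Z_j$ partition $[M]$ into $k$ equal parts.
    \item There is one \emph{auxiliary} item for each $d$-element set $Z_j \subseteq [M]$, with weight $s/\binom{M}{d}$.
\end{itemize}
Let $q_j = |Z_j|/M$, which is $1/k$ for main items and $q$ for auxiliary items.
Within a block, each label lies in the set of exactly one main item, and in the sets of auxiliary items of total weight $qs$.

There are two bidders, and each has a \emph{region} of $M$ blocks, indexed by $h \in [M]$.
From a bidder's point of view, the items of their own region are \emph{home} items, and those of the other region are \emph{away} items.

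\paragraph{Valuations.}
Each bidder has the packing valuation with the following label sets and capacities:
\[
    (N_j,\ c_j) =
    \begin{cases}
        (Z_j,\ w_j) & \text{if $j$ is an away item,} \\
        (\{h\},\ M q_j w_j) & \text{if $j$ is a home item in block $h$.}
    \end{cases}
\]
In both cases $c_j |N_j|/M = q_j w_j$.
Thus Lemma~\ref{lem:packing}(a) allows the two bidders the same range of bids on each item.

\paragraph{Strategies.}
Write $\Phi_j = \Phi_{w_j, q_j}$, and fix $0 < \eta < \min_j \Phi_j^{-1}(1/M)$.
Each bidder privately draws the following, all independently: a uniform label $a \in [M]$, a uniform $\xi \in [0,1)$, a uniform $\tau \in (0,\eta]$, and $y_j \sim \cD(M q_j w_j, 1/M)$ for each away item $j$.
Let $\xi_h$ be the fractional part of $\xi + h/M$.
On an item $j$ in block $h$, the bidder bids
\[
    b_j =
    \begin{cases}
        \Phi_j^{-1}(\xi_h) & \text{if $j$ is a home item and $a \in Z_j$,} \\
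        0 & \text{if $j$ is a home item and $a \notin Z_j$,} \\
        \max\{y_j, \tau\} & \text{if $j$ is an away item and $h = a$,} \\
        \tau & \text{if $j$ is an away item and $h \ne a$.}
    \end{cases}
\]
Each $\xi_h$ is uniform on $[0,1)$, and exactly one of them lies in $[0,1/M)$.

\begin{lemma}
\label{lem:equilibrium}
    These strategies form an NE in which both bidders have expected utility $0$.
\end{lemma}
\begin{proof}
    Fix one bidder, with label $a$, and let $\ell$ be the label of the rival.
    The rival contests each of the bidder's away items $j$ on $\{\ell \in Z_j\}$ at level $w_j$.
    The rival contests each of the bidder's home items $j$ in block $h$ on $\{\ell = h\}$ at level $M q_j w_j$.
    So Lemma~\ref{lem:packing} applies.
    Every bid on $j$ is at most $q_j w_j$, which is condition (a).

    It remains to check (b).
    Let $S$ be the set that the bidder wins, and let $C = \{j \in S : \ell \in N_j\}$, so that $L_\ell(S) = \sum_{j \in C} c_j$.
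    We first bound this sum.
    \begin{itemize}
        \item A home item $j \in C$ lies in block $\ell$.
        It also satisfies $a \in Z_j$, since otherwise the bidder bids $0$ against a positive bid.
        The total capacity of such items is at most $M(1/k + q \cdot qs)$.
        \item On an away item $j \in C$ in block $h$, the rival bids $\Phi_j^{-1}(\xi_h)$, where $\xi_h$ is the rival's variable.
        This exceeds $\eta$ unless $\xi_h < 1/M$, while the bidder's own bid is at most $\eta$ unless $h = a$.
        Hence the away items of $C$ lie in at most two blocks, and their total capacity is at most $2(1+qs)$.
    \end{itemize}
    By \eqref{eq:supply}, it follows that
    \begin{equation}\label{eq:load}
        (k-1)\, L_\ell(S) \le M\,(1-q)\,s.
    \end{equation}

    Let $F$ be the set of auxiliary away items $j$ with $\ell \notin Z_j$.
    On these items the rival bids $0$ and the bidder bids a positive amount, so $F \subseteq S \setminus C$.
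    They have equal capacities, which add up to $M(1-q)s$.

    Choose a uniform away block and a uniform partition of $[M] \setminus \{\ell\}$ into $k-1$ sets of size $d$.
    Let $P \subseteq F$ consist of the corresponding $k-1$ auxiliary items of that block.
    By symmetry, each item of $F$ belongs to $P$ with probability $(k-1)/|F|$.
    For every $j \in C$, the set $\{j\} \cup P$ is a cover contained in $S$.
    For each $j \in C$ and each possible outcome $P_0$ of $P$, give the cover $\{j\} \cup P_0$ the weight $c_j \Pr[P = P_0]$.

    Each $j \in C$ now has load $c_j$.
    Each item of $F$ has load $(k-1) L_\ell(S)/|F|$, which is within its capacity by \eqref{eq:load}.
    No other item is used.
    We have therefore found a packing inside $S$ of total weight $L_\ell(S)$, which proves (b).
\end{proof}

\subsection{Putting the Bounds Together}

It remains to compare the welfare of this equilibrium with the optimum.

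\begin{lemma}
\label{lem:ratio}
    For every $k \ge 4$,
    \[
        \poa^{\mathrm{NE}}_k \ge R_k := \frac{1 + s_k/k}{\lambda_k + s_k \cdot g\big(\frac{1}{k-1}\big)}.
    \]
\end{lemma}
\begin{proof}
    Both utilities are $0$, so $W$ equals the expected revenue.
    This is at most the expected sum of all bids, which we compute block by block using \eqref{eq:cdf}.
    The bidder for whom the block is home contributes
    \[
        \sum_j w_j\, g(q_j) = \lambda_k + s\, g(q).
    \]
    The other bidder contributes at most
    \[
        \sum_j \big( M q_j w_j\, g(1/M) + \eta \big) = \lambda_M\,(1 + qs) + \eta \Big(k + \tbinom{M}{d}\Big).
    \]
    Since $\lambda_M \le 1/M$, this tends to $0$ as $M \to \infty$, provided we choose $\eta$ small enough for each $M$.
    There are $2M$ blocks, so
    \[
        W \le 2M \Big( \lambda_k + s\, g\big(\tfrac{1}{k-1}\big) + o(1) \Big).
    \]

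    To bound $\opt$, give each bidder all of their away items.
    In each block the main items form a cover, to which we give weight $1$.
    Next consider the covers that consist of exactly $k$ auxiliary items of the block.
    Such covers exist: take a partition of $[M] \setminus \{1\}$ into $d$-element sets, together with one $d$-element set that contains $1$.
    Permutations of the labels preserve this family of covers and act transitively on the auxiliary items.
    Equal weights on the family therefore put equal loads on these items.
    Scaling the loads up to capacity gives total weight $s/k$.
    Hence $\opt \ge 2M(1 + s/k)$.
    Letting $M \to \infty$ and then $s \downarrow s_k$ proves the lemma.
\end{proof}

An elementary estimate (Lemma~\ref{lem:constants} in Appendix~\ref{app:constants}) shows that $R_k \ge \Lambda_k - 5/(k-2)$.
Every NE is a BNE with deterministic valuations.
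Theorem~\ref{thm:main} thus follows from Corollary~\ref{cor:bne} and Lemmas~\ref{lem:grid}, \ref{lem:ratio} and~\ref{lem:constants}.

\section{PoA with Autobidders}
\label{sec:auto}

In the bidder model of \citet{DMMZZ22}, the price setter needs no competitor, and we can determine the PoA of mixed Nash equilibria exactly for every $k \ge 2$.

\paragraph{Setup.}
Valuations are MPH-$k$ and commonly known.
Each bidder is either a utility maximizer, as before, or a \emph{value maximizer}.
A value maximizer maximizes expected value, subject to the expected payment not exceeding the expected value.
In an equilibrium, bidders randomize independently, and each strategy is feasible and optimal given the others.

\begin{theorem}
\label{thm:auto}
    For every $k \ge 2$, the PoA is $\Lambda_k + 1$, both when all bidders are value maximizers and when the two kinds of bidders are mixed.
\end{theorem}
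\begin{proof}
    For the lower bound, take $k+1$ items, numbered $0, \dots, k$, and let $\eps > 0$.
    Bidder $1$, of either kind, is single-minded with value $1$ for $\{1, \dots, k\}$, and bids $0$ everywhere.
    Bidder $2$ is a value maximizer who values only item $0$, at $\nu = (1+\eps)\lambda_k + \eps$.
    Bidder $2$ bids $\eps$ on item $0$, a draw from $\cD(1+\eps, 1/k)$ on a uniformly random other item, and $0$ elsewhere.

    Bidder $2$ obtains the largest possible value $\nu$ and pays $\nu$ in expectation.
    Each of the items $1, \dots, k$ is contested at level $1+\eps$, and bidder $1$ gets value only by winning the contested one.
    Summing Lemma~\ref{lem:local} over these items shows that, under any strategy, bidder $1$'s expected payment is at least $1+\eps$ times their expected value.
    Bidding $0$ is therefore optimal for either kind of bidder.
    The ratio is $(1+\nu)/\nu$, which tends to $\Lambda_k + 1$ as $\eps \to 0$.

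    For the upper bound, fix an equilibrium and an optimal allocation $(O_i)_i$.
    Consider a value maximizer $i$ with expected value $A_i$, and take $Q$ from Lemma~\ref{lem:deviation} with $T = O_i$.
    Let $\rho(\beta) = (1-k\beta)/(1-\beta) \in [0,1]$.
    For almost every $\beta \in [0,1/k]$, one of two cases applies.
    Either $Q(\beta) > \rho(\beta)\, v_i(O_i)$, or the deviation in \eqref{eq:dev} is feasible, in which case $Q(\beta) \ge (v_i(O_i) - A_i)^+$.
    In both cases $Q(\beta) \ge \rho(\beta)\,(v_i(O_i) - A_i)$.
    Integrating gives
    \[
        \lambda_k A_i + \sum_{j \in O_i} \pi_j \ge \lambda_k\, v_i(O_i).
    \]
    For utility maximizers we use \eqref{eq:cover}.
    Let $A$ be the total expected value of the value maximizers, and let $U$ be the total expected utility of the utility maximizers.
    Summing over all bidders gives
    \[
        \lambda_k \opt \le \lambda_k A + U + \sum_j \pi_j.
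    \]
    We have $A \le W$.
    Value maximizers have nonnegative expected utility, so also $U + \sum_j \pi_j \le W$.
    Hence $\opt \le (1 + \Lambda_k)\, W$.
\end{proof}

\appendix

\section{Analysis of the Constants}
\label{app:constants}

\begin{lemma}
\label{lem:constants}
    For $k \ge 2$, we have $2k - 1 \le \Lambda_k \le 2k - 2/3$ and $\Lambda_k = 2k - 2/3 - O(1/k)$.
    For $k \ge 4$, we have $R_k \ge \Lambda_k - 5/(k-2)$.
\end{lemma}
\begin{proof}
    By convexity, $\ln\frac{k}{k-1} = \int_{k-1}^k \frac{\mathrm{d}x}{x} \ge \frac{2}{2k-1}$, which gives $\lambda_k \le \frac{1}{2k-1}$.
    Next, compare the two series
    \[
        \lambda_k = \sum_{n \ge 1} \frac{k^{-n}}{n(n+1)}, \qquad \frac{1}{2k - 2/3} = \sum_{n \ge 1} \frac{k^{-n}}{2 \cdot 3^{n-1}}.
    \]
    We have $n(n+1) \le 2 \cdot 3^{n-1}$ for all $n \ge 1$, with equality for $n = 1, 2$.
    The first series therefore exceeds the second by a nonnegative amount that is $O(k^{-3})$.
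    Taking reciprocals proves the remaining claims about $\Lambda_k$.

    Now let $k \ge 4$, and put
    \[
        \sigma = s_k\, g\Big(\frac{1}{k-1}\Big) = \frac{(k-1)\,\lambda_{k-1}}{k\,(k-3)}, \qquad
        \Lambda' = \frac{s_k}{k\sigma} = \frac{k-1}{k}\,\Lambda_{k-1}.
    \]
    Then
    \[
        R_k = \frac{\lambda_k \Lambda_k + \sigma \Lambda'}{\lambda_k + \sigma} = \Lambda_k - \frac{\sigma}{\lambda_k + \sigma}\,(\Lambda_k - \Lambda').
    \]
    Since $\Lambda' \ge (k-1)(2k-3)/k > 2k - 5$, we have $\Lambda_k - \Lambda' < 13/3$.
    Moreover,
    \[
        \frac{\sigma}{\lambda_k} \le \frac{(k-1)(2k - 2/3)}{k\,(k-3)(2k-3)} = \frac{1}{k-3}\Big(1 + \frac{k+2}{3k\,(2k-3)}\Big) \le \frac{1.1}{k-3}.
    \]
    Hence $\sigma/(\lambda_k + \sigma) \le 1.1/(k-2)$.
    The claim follows because $1.1 \cdot 13/3 < 5$.
\end{proof}

\end{document}
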